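# Gorenstein dimensions and Auslander categories: a proof by mapping cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Christensen, Frankild and Holm proved that the Auslander category of a dualizing complex consists of the complexes of finite Gorenstein projective, or equivalently Gorenstein flat, dimension. They also proved that the Bass category consists of the complexes of finite Gorenstein injective dimension. We give a short proof from the definitions, in the full noncommutative generality. Complete resolutions are built one term at a time, each term from a single mapping cone. The converse follows by truncating a complete resolution.

## 1. Introduction

### 1.1. Definitions and statement

Modules are left modules unless stated otherwise, and complexes are graded homologically. We write $\sup X$ and $\inf X$ for the supremum and infimum of $\{i : H_iX\neq0\}$, and put
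$$C_nX=\operatorname{Coker}(X_{n+1}\to X_n),\qquad Z_nX=\operatorname{Ker}(X_n\to X_{n-1}).$$
A complex is *right-bounded* if $X_i=0$ for $i\ll0$, and *left-bounded* if $X_i=0$ for $i\gg0$.

Throughout, $S$ is a left noetherian ring, $R$ is a right noetherian ring, and $D$ is a *dualizing complex*. This is a complex of $(S,R)$-bimodules such that:

* **(D1)** $D$ is concentrated in degrees $0,\dots,d$ for some $d\ge0$, and each $D_j$ is injective over $S$ and over $R^{\rm op}$;
* **(D2)** each $H_jD$ is finitely generated over $S$ and over $R^{\rm op}$;
* **(D3)** the homothety maps $R\to\operatorname{Hom}_S(D,D)$ and $S\to\operatorname{Hom}_{R^{\rm op}}(D,D)$ are quasi-isomorphisms.

Consider the adjoint functors
$$\Phi=D\otimes^{\mathbf L}_R-:\mathsf D(R)\to\mathsf D(S),\qquad \Psi=\mathbf R\mathrm{Hom}_S(D,-):\mathsf D(S)\to\mathsf D(R),$$
with unit $\eta$ and counit $\varepsilon$. The *Auslander category* $\mathsf A$ consists of the $X$ such that $X$ and $\Phi X$ have bounded homology and $\eta_X$ is invertible. The *Bass category* $\mathsf B$ consists of the $Y$ such that $Y$ and $\Psi Y$ have bounded homology and $\varepsilon_Y$ is invertible.

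A dualizing complex in the sense of [CFH, Definition 1.1] comes with a bounded resolution by bimodules that are injective on both sides. Passing to that resolution and shifting gives (D1)–(D3) and changes neither $\mathsf A$ nor $\mathsf B$. So our normalization loses no generality. The two-sided projective resolution also required in [CFH] will not be needed.

An acyclic complex $T$ is called a

* *complete projective resolution* if its terms are projective and $\operatorname{Hom}(T,Q)$ is acyclic for every projective module $Q$;
* *complete flat resolution* if its terms are flat and $I\otimes T$ is acyclic for every injective right module $I$;
* *complete injective resolution* if its terms are injective and $\operatorname{Hom}(E,T)$ is acyclic for every injective module $E$.

The modules $C_nT\cong Z_{n-1}T$ are then called *Gorenstein projective*, *Gorenstein flat* and *Gorenstein injective*, respectively.

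One has $\operatorname{Gpd}X\le n$ if $X$ is isomorphic in the derived category to a bounded complex of Gorenstein projective modules in degrees $\le n$. The dimension $\operatorname{Gfd}$ is defined likewise. One has $\operatorname{Gid}Y\le n$ if $Y$ is isomorphic to a bounded complex of Gorenstein injective modules in degrees $\ge -n$.

**Theorem** ([CFH, Theorems 4.1 and 4.4]).

**(a)** *For $X\in\mathsf D(R)$ with $\inf X>-\infty$,*
$$X\in\mathsf A\iff \operatorname{Gpd}_RX<\infty\iff\operatorname{Gfd}_RX<\infty .$$

**(b)** *For $Y\in\mathsf D(S)$ with $\sup Y<\infty$,*
$$Y\in\mathsf B\iff\operatorname{Gid}_SY<\infty .$$

### 1.2. Earlier proofs

For Cohen–Macaulay local rings with a dualizing module, the theorem goes back to Foxby [F2] and Enochs, Jenda and Xu [EJX]. The categories $\mathsf A$ and $\mathsf B$ of a dualizing complex were introduced by Avramov and Foxby [AF]. A textbook account of the subject is [CFoH]. I know of two routes to the general theorem, and these are the ones I compare with.

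1. **The original proof [CFH].** It embeds a high syzygy of $X\in\mathsf A$ in a module of finite flat dimension and then in a free module. It then corrects the embedding using the existence of flat preenvelopes. The injective half needs the existence of injective precovers. The converse rests on preservation theorems for quasi-isomorphisms [CFH, §2] and on the general theory of Gorenstein dimensions [CFH, §3].

2. **The proof of Iyengar and Krause [IK, 8.1–8.3].** It first establishes an equivalence $\mathsf K(\operatorname{Prj}R)\simeq\mathsf K(\operatorname{Inj}S)$ of unbounded homotopy categories, using compact generation and Brown representability. It then describes complete resolutions and the categories $\mathsf A$ and $\mathsf B$ in terms of that equivalence. Positselski [P] gives a more explicit treatment of the equivalence, which is the first step of this route.

### 1.3. What is new

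The new contribution is the proof. Besides the derived adjunction and ordinary resolutions, it uses only textbook facts about flat and injective modules. It needs no preenvelopes or precovers, no equivalence of homotopy categories, and no previous result about Gorenstein modules or dimensions. It rests on two observations.

* **One cone gives one new term (Proposition 4).** If $X\in\mathsf A$ and $\sup\Phi X\le0$, embed $H_0\Phi X$ in an injective module $E$. The cone of the adjoint map $X\to\Psi E$ satisfies the same two conditions as $X$. Formed on projective resolutions, it has the next term of a complete resolution in degree zero. The resulting resolution is both complete projective and complete flat.

* **One truncation gives the converse (Proposition 6).** A Gorenstein projective or Gorenstein flat module differs from a bounded complex of flat modules by an error in arbitrarily low degree. The functor $\Psi\Phi$ raises this error by at most $d$ degrees.

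The injective statements follow by reversing arrows. We write them out as well.

Several ingredients are borrowed, and are proved here for completeness. Lemma 1 is standard; compare [AF, Theorem 3.2]. The Ext computation and splitting argument in Lemmas 2 and 3 are those of Foxby [F1] and Jørgensen [J]; compare [CFH, Proposition 1.5]. The principle that an injective resolution of $\Phi X$ governs the missing half of a complete resolution is present in [EJX] and [IK]. Hu and Pan [HP] use cokernels in projective resolutions of complexes, much as we do, to transport Gorenstein projective modules along derived equivalences.

## 2. Standard facts

Write $[X,X']$ for morphisms in the derived category. For an injective module $E$ and a projective module $Q$,
$$[Y,\Sigma^iE]\cong\operatorname{Hom}(H_iY,E),\qquad [\Sigma^iQ,X]\cong\operatorname{Hom}(Q,H_iX). \tag{1}$$
Hence $[Y,J]=0$ if $J$ is a bounded complex of injectives in degrees $>\sup Y$. Likewise $[P,X]=0$ if $P$ is a bounded complex of projectives in degrees $<\inf X$.

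Since $D$ lies in degrees $\ge0$, computing with resolutions gives
$$\sup\Psi Y\le\sup Y,\qquad \inf\Phi X\ge\inf X. \tag{2}$$

The categories $\mathsf A$ and $\mathsf B$ are closed under shifts and cones. The triangle identities of the adjunction give $\Phi\mathsf A\subseteq\mathsf B$ and $\Psi\mathsf B\subseteq\mathsf A$. Adjunction also gives, for arbitrary $X'$ and $Y'$,
$$[X',X]\cong[\Phi X',\Phi X]\ \text{ if }X\in\mathsf A,\qquad [Y,Y']\cong[\Psi Y,\Psi Y']\ \text{ if }Y\in\mathsf B. \tag{3}$$

We recall one classical fact.

**(F)** *Let $\Lambda$ be a ring, $I$ a $(\Lambda,R)$-bimodule that is injective over $R^{\rm op}$, and $E$ an injective $\Lambda$-module. Then $\operatorname{Hom}_\Lambda(I,E)$ is a flat $R$-module.*

Indeed, since $R$ is right noetherian, on finitely generated right $R$-modules the functor $-\otimes_R\operatorname{Hom}_\Lambda(I,E)$ is isomorphic to the exact functor $\operatorname{Hom}_\Lambda(\operatorname{Hom}_{R^{\rm op}}(-,I),E)$.

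**Lemma 1.**

(a) *If $F$ is a flat $R$-module, then $\Phi F=D\otimes_RF$ is a complex of injectives in degrees $0,\dots,d$, and $F\in\mathsf A$.*

(b) *If $E$ is an injective $S$-module, then $\Psi E=\operatorname{Hom}_S(D,E)$ is a complex of flat modules in degrees $-d,\dots,0$, and $E\in\mathsf B$.*

*Proof.* (a) The module $F$ is a filtered colimit of finitely generated free modules. So $D_j\otimes_RF$ is a filtered colimit of injectives, and it is injective because $S$ is left noetherian. For an $S$-complex $U$, consider the evaluation map
$$\theta_U:\operatorname{Hom}_S(U,D)\otimes_RF\longrightarrow\operatorname{Hom}_S(U,D\otimes_RF).$$
Both sides preserve quasi-isomorphisms in $U$. Since $D$ is bounded, $\theta_U$ is bijective when $U$ consists of finitely generated free modules. By (D2), $D$ has such a resolution over $S$, so $\theta_D$ is a quasi-isomorphism. The unit $\eta_F$ is the composite of $\theta_D$ with $F\to\operatorname{Hom}_S(D,D)\otimes_RF$, and the latter is a quasi-isomorphism by (D3).

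(b) The terms are flat by (F). For an $R^{\rm op}$-complex $V$, consider the evaluation map
$$\omega_V:V\otimes_R\operatorname{Hom}_S(D,E)\longrightarrow\operatorname{Hom}_S(\operatorname{Hom}_{R^{\rm op}}(V,D),E).$$
Again both sides preserve quasi-isomorphisms in $V$, and $\omega_V$ is bijective when $V$ consists of finitely generated free modules. So $\omega_D$ is a quasi-isomorphism by (D2). The counit $\varepsilon_E$ is its composite with $\operatorname{Hom}_S(\operatorname{Hom}_{R^{\rm op}}(D,D),E)\to E$, and the latter is a quasi-isomorphism by (D3). ∎

## 3. Building complete resolutions

Let $\mathcal P$ be the class of right-bounded complexes $P$ of projective $R$-modules such that
$$P\in\mathsf A\quad\text{and}\quad\sup\Phi P\le0 .$$

**Lemma 2.** *If $P\in\mathcal P$, then $\sup P\le0$, and $\operatorname{Ext}^i_R(C_0P,F)=0$ for all flat $F$ and all $i>0$.*

*Proof.* As $P\simeq\Psi\Phi P$, we have $\sup P\le0$ by (2). Thus $\cdots\to P_1\to P_0$ is a projective resolution of $C_0P$. For $i>0$, Lemma 1(a) and (3) give
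$$\operatorname{Ext}^i_R(C_0P,F)\cong[P,\Sigma^iF]\cong[\Phi P,\Sigma^i\Phi F].$$
This vanishes because $\Sigma^i\Phi F$ is a bounded complex of injectives in positive degrees. ∎

**Lemma 3.** *If $E$ is an injective $S$-module, then $\Psi E$ is isomorphic in $\mathsf D(R)$ to a complex of projectives in degrees $-d,\dots,0$.*

*Proof.* Take a projective resolution $P$ of $\Psi E$ with $P_i=0$ for $i<-d$. Since $E\in\mathsf B$, we have $P\in\mathsf A$ and $\Phi P\simeq E$. So $P\in\mathcal P$. For every right $R$-module $N$, Lemma 1(b) gives
$$\operatorname{Tor}_1^R(N,C_0P)\cong H_1(N\otimes_RP)\cong H_1(N\otimes_R\operatorname{Hom}_S(D,E))=0 .$$
Hence $C_0P$ is flat, and so is the kernel $K$ of $P_0\to C_0P$. Lemma 2 gives $\operatorname{Ext}^1_R(C_0P,K)=0$, so $C_0P$ is projective. The required complex is $0\to C_0P\to P_{-1}\to\cdots\to P_{-d}\to0$. ∎

The next proposition is the main step.

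**Proposition 4.** *If $P\in\mathcal P$, then $C_0P$ is both Gorenstein projective and Gorenstein flat.*

*Proof.* Embed $H_0\Phi P$ in an injective $S$-module $E$. By (1), the embedding is induced by a morphism $u:\Phi P\to E$. Choose $Q\simeq\Psi E$ as in Lemma 3. Represent the adjoint of $u$ by a chain map $f:P\to Q$, and put
$$P'=\operatorname{Cone}f,\qquad P'_i=Q_i\oplus P_{i-1}.$$

We claim that $P'\in\mathcal P$. It is a right-bounded complex of projectives, and it lies in $\mathsf A$ because $P$ and $Q$ do. Since $\varepsilon_E$ is invertible, $\Phi P'$ is a cone of $u$. Since $\sup\Phi P\le0$ and $H_0u$ is injective, the long exact homology sequence gives $\sup\Phi P'\le0$. This proves the claim.

In particular, $H_1P'=0$ by Lemma 2. Also $C_1P'=C_0P$, because $Q$ vanishes in positive degrees. So we have an exact sequence
$$0\to C_0P\to P'_0\to C_0P'\to0 .$$

Repeat the construction with $P'$, and so on. Splicing the resulting sequences gives an acyclic complex of projectives
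$$T=\ \cdots\to P_1\to P_0\to P'_0\to P''_0\to\cdots$$
with $C_0T=C_0P$. Each $C_nT$ is either a syzygy of $C_0P$ or the zeroth cokernel of a member of $\mathcal P$. By Lemma 2, $\operatorname{Ext}^1_R(C_nT,F)=0$ for all $n$ and all flat $F$. In other words, $\operatorname{Hom}_R(T,F)$ is acyclic for every flat $F$.

In particular, $T$ is a complete projective resolution. If $I$ is an injective right $R$-module, then $I^+=\operatorname{Hom}_{\mathbb Z}(I,\mathbb Q/\mathbb Z)$ is flat by (F). Hence $(I\otimes_RT)^+\cong\operatorname{Hom}_R(T,I^+)$ is acyclic, and so is $I\otimes_RT$. Thus $T$ is also a complete flat resolution. ∎

Dually, let $\mathcal J$ be the class of left-bounded complexes $J$ of injective $S$-modules such that
$$J\in\mathsf B\quad\text{and}\quad\inf\Psi J\ge0 .$$

**Proposition 5.** *If $J\in\mathcal J$, then $\inf J\ge0$ and $Z_0J$ is Gorenstein injective.*

*Proof.* As $J\simeq\Phi\Psi J$, we have $\inf J\ge0$ by (2). Thus $J_0\to J_{-1}\to\cdots$ is an injective resolution of $Z_0J$. For $E$ injective and $i>0$, Lemma 1(b), (3) and Lemma 3 give
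$$\operatorname{Ext}^i_S(E,Z_0J)\cong[E,\Sigma^iJ]\cong[\Psi E,\Sigma^i\Psi J]=0. \tag{4}$$

By (1), there are a projective $R$-module $Q$ and a morphism $v:Q\to\Psi J$ with $H_0v$ surjective. Represent its adjoint by a chain map $g:D\otimes_RQ\to J$, and put
$$J'=\Sigma^{-1}\operatorname{Cone}g,\qquad J'_i=J_{i+1}\oplus(D_i\otimes_RQ).$$
By Lemma 1(a), $J'$ is a left-bounded complex of injectives and lies in $\mathsf B$. Since $\eta_Q$ is invertible, $\Sigma\Psi J'$ is a cone of $v$, and therefore $\inf\Psi J'\ge0$. So $J'\in\mathcal J$.

In particular, $H_{-1}J'=0$. Also $Z_{-1}J'=Z_0J$, because $D$ vanishes in negative degrees. So we have an exact sequence
$$0\to Z_0J'\to J'_0\to Z_0J\to0 .$$
Repeating and splicing gives an acyclic complex of injectives
$$T=\ \cdots\to J''_0\to J'_0\to J_0\to J_{-1}\to\cdots$$
with $Z_0T=Z_0J$. Applying (4) to $J,J',J'',\dots$ shows that $\operatorname{Ext}^1_S(E,Z_nT)=0$ for all $n$ and all injective $E$. Thus $T$ is a complete injective resolution. ∎

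## 4. Truncating complete resolutions

**Proposition 6.** *Every Gorenstein projective and every Gorenstein flat $R$-module lies in $\mathsf A$.*

*Proof.* Let $M=Z_0T$, where $T$ is a complete projective or complete flat resolution. We first show that
$$\sup\Phi N\le d\quad\text{for every cokernel }N=C_nT. \tag{5}$$

In the flat case, $\operatorname{Tor}^R_{>0}(D_j,N)=0$ for each $j$. As $D$ is bounded, it follows that $\Phi N\simeq D\otimes_RN$, which lies in degrees $\le d$.

In the projective case, $\operatorname{Ext}_R^{>0}(N,-)$ vanishes on projective modules. By induction on length, $[N,-]$ vanishes on bounded complexes of projectives in positive degrees. For $i>d$ and every injective $S$-module $E$, (1) and Lemma 3 now give
$$\operatorname{Hom}_S(H_i\Phi N,E)\cong[\Phi N,\Sigma^iE]\cong[N,\Sigma^i\Psi E]=0 .$$
Hence $H_i\Phi N=0$. This proves (5). In particular, $\Phi M$ has bounded homology, by (2) and (5).

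For $n\ge1$, let $F$ be the complex $0\to T_0\to\cdots\to T_{-n}\to0$. It lies in $\mathsf A$ by Lemma 1(a). Its homology is $M$ in degree $0$ and $N=C_{-n}T$ in degree $-n$, so there is a triangle
$$M\to F\to\Sigma^{-n}N\to\Sigma M .$$
By (2) and (5), neither $\Sigma^{-n}N$ nor $\Psi\Phi\Sigma^{-n}N$ has homology above degree $d-n$. So $M\to F$ and $\Psi\Phi M\to\Psi\Phi F$ induce isomorphisms on $H_i$ for $i>d-n$. Since $\eta_F$ is invertible and $\eta$ is natural, $H_i\eta_M$ is bijective for $i>d-n$. As $n$ is arbitrary, $\eta_M$ is invertible. ∎

**Proposition 7.** *Every Gorenstein injective $S$-module lies in $\mathsf B$.*

*Proof.* Let $M=C_0T$, where $T$ is a complete injective resolution. Every kernel $N=Z_nT$ satisfies $\operatorname{Ext}_S^{>0}(D_j,N)=0$ for each $j$. Hence $\Psi N\simeq\operatorname{Hom}_S(D,N)$, which lies in degrees $-d,\dots,0$. In particular, $\Psi M$ has bounded homology.

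For $n\ge1$, the complex $I=(0\to T_n\to\cdots\to T_0\to0)$ lies in $\mathsf B$ by Lemma 1(b). With $N=Z_nT$, there is a triangle
$$\Sigma^nN\to I\to M\to\Sigma^{n+1}N .$$
By (2), neither $\Sigma^nN$ nor $\Phi\Psi\Sigma^nN$ has homology below degree $n-d$. So $I\to M$ and $\Phi\Psi I\to\Phi\Psi M$ induce isomorphisms on $H_i$ for $i<n-d$. Since $\varepsilon_I$ is invertible, $H_i\varepsilon_M$ is bijective for $i<n-d$. As $n$ is arbitrary, $\varepsilon_M$ is invertible. ∎

## 5. Proof of the theorem

**(a)** Let $X\in\mathsf A$, and choose an integer $s\ge\sup\Phi X$. A right-bounded projective resolution $P$ of $\Sigma^{-s}X$ lies in $\mathcal P$. By Lemma 2,
$$\Sigma^{-s}X\simeq(0\to C_0P\to P_{-1}\to P_{-2}\to\cdots).$$
Proposition 4 therefore gives $\operatorname{Gpd}_RX\le s$ and $\operatorname{Gfd}_RX\le s$.

Conversely, suppose that either dimension is finite. By Proposition 6, $X$ is isomorphic to a bounded complex of modules in $\mathsf A$. Since $\mathsf A$ is closed under shifts and cones, $X\in\mathsf A$.

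**(b)** Let $Y\in\mathsf B$, and choose an integer $t\ge-\inf\Psi Y$. A left-bounded injective resolution $J$ of $\Sigma^tY$ lies in $\mathcal J$. Proposition 5 gives
$$\Sigma^tY\simeq(\cdots\to J_2\to J_1\to Z_0J\to0)$$
and $\operatorname{Gid}_SY\le t$.

Conversely, suppose that $\operatorname{Gid}_SY$ is finite. By Proposition 7, $Y$ is isomorphic to a bounded complex of modules in $\mathsf B$, so $Y\in\mathsf B$. ∎
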